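\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\e}{{\rm e}}
\newcommand{\be}{\mathbf e}
\newcommand{\Ci}{\mathcal C_\infty}
\newcommand{\D}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\renewcommand{\d}{{\rm d}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The largest current in a diluted resistor network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract: }
We place unit resistors on the open edges of supercritical percolation on $\Z^d$, $d\ge3$, and apply a uniform field. We show that the logarithmic probability of a current larger than $\la$ at a given site is of order $-\la^{(2d-3)/(d-1)}$, and that the largest current in a box of side $L$ is almost surely of order $(\log L)^{(d-1)/(2d-3)}$. This determines the exponent in the size effect predicted by Duxbury, Beale and Leath; it is $2/3$ in three dimensions. Our heuristic resembles that of K\"onig, Salvi and Wolff \cite{KSW} in optimising jointly over a profile and the conductances that support it. The optimal order is attained by a long insulated cable with a bottleneck.}
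\end{quote}

\section{Introduction}

Section~\ref{s:model} describes the network and the question, Section~\ref{s:main} contains the answer, and Section~\ref{s:heur} explains informally where the exponent comes from. After preparations in Sections~\ref{s:tools} and~\ref{s:comp}, the two bounds are proved in Sections~\ref{s:lb} and~\ref{s:ub}.

\subsection{Currents in a diluted resistor network}\label{s:model}

Let $d\ge3$. Give the nearest-neighbour edges of $\Z^d$ independent conductances $\om_{xy}\in\{0,1\}$ with $\Pr(\om_{xy}=1)=p$, and write $\langle\cdot\rangle$ for the expectation. Edges of conductance one are {\it open}. We assume $p_c(d)<p<1$, so that there is a unique infinite open cluster $\Ci$. We write $|\cdot|$ for the supremum norm, $B_r(x)$ for the corresponding lattice ball, $B_r=B_r(0)$, and $\be_1,\dots,\be_d$ for the unit vectors. A function $f$ is {\it $\om$-harmonic} in a set if
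\[
\Delta^\om f(x):=\sum_{y\sim x}\om_{xy}\big(f(y)-f(x)\big)
\]
vanishes there. Almost surely there is an $\om$-harmonic map $h\colon\Ci\to\R^d$, $h(x)=x+\chi(x)$, whose {\it corrector} $\chi$ grows sublinearly. It is unique up to an additive constant and has stationary increments \cite{BB,AD}. The first component $h_1$ is the electric potential in a unit field along $\be_1$. Hence
\[
I(x):=\max_{y\sim x,\ \om_{xy}=1}|h_1(y)-h_1(x)|,\qquad x\in\Ci,
\]
is the largest current in an edge at $x$. We put $I(x)=0$ for $x\notin\Ci$.

If the edges are fuses, as in the random fuse model of \cite{ARH}, then $\max_{B_L}I$ decides at which field strength the first one in $B_L$ burns. Duxbury, Beale and Leath \cite{DBL,DLB} and Li and Duxbury \cite{LD} argued that rare defects make the largest current in a sample of size $L$ grow like $(\log L)^\alpha$. By examining cracks they arrived, non-rigorously, at the range $\frac1{2(d-1)}\le\alpha\le1$. Machta and Guyer \cite{MG} studied funnel-shaped defects in networks with two positive conductances.

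The closest rigorous work comes from homogenisation. The results of Armstrong and Dario \cite{AD} and Dario \cite{D} imply that $I(0)$ has a stretched exponential tail, with a small unspecified exponent. Bou-Rabee, Cooperman and Dario \cite{BCD} proved that no non-constant harmonic function on $\Ci$ is Lipschitz, so $I$ is unbounded. To our knowledge, the value of $\alpha$ in $d\ge3$ has remained undetermined. The aim of this paper is to find it, for every $p\in(p_c,1)$.

\subsection{Main result}\label{s:main}

Throughout, $c,C\in(0,\infty)$ depend only on $d$ and $p$ and may change from line to line. Put
\[
\gamma=\frac{2d-3}{d-1}\in[\tfrac32,2).
\]

\begin{theorem}[Upper tails of the current]\label{thm}
Let $d\ge3$ and $p\in(p_c,1)$. For all large $\la$,
\[
\exp\{-C\la^\gamma\}\le\Pr\big(I(0)>\la\big)\le\exp\{-c\la^\gamma\}.
\]
\end{theorem}

Thus $\gamma$ is also the optimal exponent of stochastic integrability for the gradient of the corrector along open edges. The lower bound will be proved in a local form: there are events $E_\la$, depending only on the edges in $B_{\la^C}$, such that
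\begin{equation}\label{local}
\Pr(E_\la)\ge\e^{-C\la^\gamma}\qquad\text{and}\qquad\Pr\big(E_\la\cap\{I(0)\le\la\}\big)\le\e^{-\la^2}.
\end{equation}
This gives the size effect.

\begin{cor}[Largest current in a box]\label{cor}
Let $d\ge3$ and $p\in(p_c,1)$. Almost surely, for all large $L$,
\[
c\,(\log L)^{\frac{d-1}{2d-3}}\le\max_{x\in B_L}I(x)\le C\,(\log L)^{\frac{d-1}{2d-3}}.
\]
\end{cor}

\begin{proof}
The upper bound follows from Theorem~\ref{thm}, a union bound and the Borel--Cantelli lemma. For the lower bound take $\la=c(\log L)^{1/\gamma}$, with $c$ so small that $\Pr(E_\la)\ge1/L$. The box $B_L$ contains at least $L^2$ disjoint translates of $B_{\la^C}$, and the corresponding translates of $E_\la$ are independent. By \eqref{local},
\[
\Pr\Big(\max_{B_L}I\le\la\Big)\le\e^{-L}+|B_L|\,\e^{-\la^2}.
\]
This is summable in $L$ because $\gamma<2$.
\end{proof}

We do not identify the constants. The planar case and the effect of the boundary of a finite sample are not treated.

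\subsection{Heuristic derivation}\label{s:heur}

The following heuristic resembles the principle used by K\"onig, Salvi and Wolff \cite{KSW} for local times and principal eigenvalues. The Dirichlet form
\[
\Ecal^\om(g)=\sum_e\om_e|\nabla g(e)|^2,\qquad|\nabla g(\{x,y\})|=|g(x)-g(y)|,
\]
is linear in the conductances. For a {\it fixed} profile $g$, the price of an environment that makes $g$ cheap can therefore be computed edge by edge, and one then minimises this price over $g$. If $\log\Pr(\om_e\le\varepsilon)$ is of order $-\varepsilon^{-\eta}$, the price found in \cite{KSW} is a multiple of $\sum_e|\nabla g(e)|^{2\eta/(\eta+1)}$. For percolation the same computation gives
\[
-\log\big\langle\e^{-\Ecal^\om(g)}\big\rangle=-\sum_e\log\big(1-p+p\,\e^{-|\nabla g(e)|^2}\big)\asymp\sum_e\min\big\{|\nabla g(e)|^2,1\big\}.
\]
For large jumps this is the formal case $\eta=0$: a jump costs its area, whatever its height.

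Now let $g$ be the deviation of the potential from $x_1$. A current $\la$ in an edge forces $g$ to be of order $\la$ at one of its ends. To collect this voltage from the field, insulate a cylinder of length $\la$ and radius $r\le\la$ parallel to $\be_1$, and block its middle section except for one edge. The interior is left random and has resistance of order $\la r^{1-d}$. The bottleneck has bounded resistance, since $d\ge3$. Hence
\[
\text{current}\asymp\frac{\la}{1+\la r^{1-d}},\qquad\text{price}\asymp\la\,r^{d-2}.
\]
The choice $r=\la$ has price $\la^{d-1}$, like a flat crack with a hole. But a current of order $\la$ is already reached for $r=\la^{1/(d-1)}$, at the smaller price $\la^\gamma$.

The main task is to exclude better strategies. We will show that, outside a negligible event, a current $\la$ produces an indicator profile $\mathbf 1_A$ with $\Ecal^\om(\mathbf 1_A)\ll\la^\gamma$ whose price is at least $c\la^\gamma$. We then cover the possible profiles by a small family and average over the environment for each member separately.

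\section{Proof of Theorem~\ref{thm}}

\subsection{Known results and a lemma on level sets}\label{s:tools}

We use the following published facts. Diameters refer to $|\cdot|$, and $s=s(d,p)\in(0,1]$.

\begin{itemize}
\item[(P1)] \cite[Sections 7.4 and 8.4]{G} For $1\le k\le N$, with probability at least $1-CN^{2d}\e^{-ck}$, the open subgraph of $B_N$ has exactly one component of diameter $\ge k$, and this component meets every cube $B_k(y)\subset B_N$. The probability that the cluster of $0$ is finite with diameter $\ge k$ is at most $C\e^{-ck}$.
\item[(P2)] \cite{Th} With probability tending to one as $r\to\infty$, the cylinder $[1,r^{d-1}]\times[-r,r]^{d-1}$ contains $cr^{d-1}$ edge-disjoint open paths joining its two ends.
\item[(H1)] \cite[Theorem 1]{D} Uniformly in $x,y$, we have $\Pr(x,y\in\Ci,\ |\chi(x)-\chi(y)|>t)\le C\e^{-ct^s}$.
\item[(H2)] \cite[Theorem 2]{AD} Put $\|f\|_r^2=r^{-d}\sum_{\Ci\cap B_r}f^2$. There is a random variable $\mathcal X$ with $\Pr(\mathcal X>t)\le C\e^{-ct^s}$ and the following property. Let $i\in\{0,1\}$ and let $f$ be $\om$-harmonic in $\Ci\cap B_L$. Then there is $\varphi$, constant if $i=0$ and of the form $a+\xi\cdot h$ if $i=1$, such that
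\[
\|f-\varphi\|_r\le C(r/L)^{i+1}\max_{\Ci\cap B_L}|f|\qquad\text{for all }\mathcal X\le r\le L/C.
\]
\end{itemize}

Let $j_{il}(x)=h_l(x+\be_i)-h_l(x)$ if $\{x,x+\be_i\}$ is an open edge of $\Ci$, and $j_{il}(x)=0$ otherwise. This stationary matrix field has all moments by (H1). Lattice symmetry gives $\langle j(0)\rangle=\sigma\,\mathrm{Id}$. Since the corrector is constructed by orthogonal projection \cite{BB}, we have $\sigma=\sum_i\langle j_{i1}(0)^2\rangle>0$.

The next lemma is a discrete form of the truncation method of De Giorgi and Stampacchia. Let $\Gamma$ be a subgraph of $\Z^d$ and $v$ a function on its vertices with $\{v>0\}$ finite. For $t\ge0$ let $\partial_t$ be the set of edges of $\Gamma$ with exactly one end in $\{v>t\}$, and put
\[
\mu(t)=|\{v>t\}|,\qquad b(t)=|\partial_t|,\qquad F(t)=\sum_{e\in\partial_t}|\nabla v(e)|.
\]

\begin{lemma}\label{l:level}
Let $\kappa,\Phi>0$ and $N\ge1$.
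\begin{itemize}
\item[(i)] If $F\le\Phi$, and $b(t)\ge\kappa\mu(t)^{1-1/d}$ whenever $\mu(t)\ge N$, then $\mu(t)<N$ for $t>C\Phi\kappa^{-2}N^{-(d-2)/d}$.
\item[(ii)] If $F\le2b$, then $\int_0^\infty b\le4d\mu(0)$. If also $b\ge\kappa\mu^{1-1/d}$, then $v\le C\kappa^{-1}\mu(0)^{1/d}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\le t_1<t_2$ let $l_e$ be the length of $\{t\in(t_1,t_2)\colon e\in\partial_t\}$. Then $l_e\le|\nabla v(e)|$, and at most $2d\mu(t_1)$ of the $l_e$ are nonzero. By Cauchy--Schwarz,
\begin{equation}\label{cs}
\Big(\int_{t_1}^{t_2}b\Big)^2=\Big(\sum_el_e\Big)^2\le2d\mu(t_1)\sum_el_e|\nabla v(e)|=2d\mu(t_1)\int_{t_1}^{t_2}F.
\end{equation}
In case (i), the interval on which $2^iN\le\mu<2^{i+1}N$ therefore has length at most $C\Phi\kappa^{-2}(2^iN)^{-(d-2)/d}$. Sum over $i\ge0$. In case (ii), \eqref{cs} gives $\int_{t_1}^\infty b\le4d\mu(t_1)$. Under the additional assumption, the interval on which $2^i\le\mu<2^{i+1}$ then has length at most $C\kappa^{-1}2^{i/d}$. Sum over $1\le2^i\le\mu(0)$.
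\end{proof}

We will bound $F$ by summation by parts. If $A$ is a finite set of the form $\{v>t\}$, possibly intersected with a union of open clusters, and $\partial A$ is its edge boundary, then
\begin{equation}\label{flux}
\sum_{e\in\partial A}\om_e|\nabla v(e)|=-\sum_{x\in A}\Delta^\om v(x).
\end{equation}

\subsection{Comparison of two environments}\label{s:comp}

Both bounds rest on one estimate: changing about $\la^\gamma$ edges of a regular environment disturbs the potential only on a small set. From now on $\la$ is large, and we use the scales
\[
k=\lfloor\la^\delta\rfloor,\quad n=k^{5d},\quad m=n^{d+3},\quad\kappa=\la^{-1/100},\quad H=\lceil\la^{3/s}\rceil,\quad R=H^5,
\]
where $\delta=\delta(d)>0$ is so small that $m^d\le\la^{1/100}$.

Let $\D=\D(\om)$ be the union of the open clusters of diameter $\ge k$. Whether $x\in\D$ depends only on the edges in $B_k(x)$. For $f\colon\Z^d\to\R$ let $\bar f(y)$ be the value of $f$ at the site of $\D$ nearest to $y$, with ties broken in a translation invariant way. Define the averaged potential and the averaged current by
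\[
U(x)=\frac1{|B_n|}\sum_{y\in B_n(x)}\bar f(y),\qquad Q_i(x)=\frac1{|B_n|}\sum_{y\in B_n(x)}\om_{y,y+\be_i}\big(f(y+\be_i)-f(y)\big).
\]
Put $\nabla U(x)=(U(x+\be_i)-U(x))_{i\le d}$, and let $M(x)$ be $1/m$ times the oscillation of $f$ on $\D\cap B_m(x)$. We call $x$ {\it regular} if
\begin{itemize}
\item[(R1)] every site of $B_m(x)$ is within distance $k$ of $\D$, and any two sites of $\D\cap B_{10k}(x)$ are joined by an open path in $B_m(x)$;
\item[(R2)] every $f$ that is $\om$-harmonic in $B_m(x)$ satisfies
\[
|\bar f(x)-U(x)|\le mM(x)/k,\qquad|\sigma\nabla U(x)-Q(x)|\le M(x)/k.
\]
\end{itemize}
This event depends only on the edges in $B_{2m}(x)$.

\begin{lemma}\label{l:reg}
The probability that $0$ is not regular decays faster than any power of $\la$.
\end{lemma}

\begin{proof}
We first show that averages of $j$ concentrate. Let $q=\lfloor\sqrt n\rfloor$ and $\theta=1/(d+4)$. Resample the edges not contained in $B_{2q}$, and mark the objects of the new configuration by primes. By (P1), (H1) and (H2), the following hold outside an event of superpolynomially small probability: $\Ci\cap B_q=\Ci'\cap B_q$, both correctors oscillate by at most $q^\theta$ on this set, and $\mathcal X\le q^\theta$. Apply (H2) to the components of $h-h'$, with $i=0$, $L=q-1$ and $r=q^\theta$. It gives
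\[
|j(0)-j'(0)|\le Cq^{\theta(d/2+2)-1}=Cq^{-1/2}.
\]
Hence, in $L^\nu(\Pr)$ for each $\nu<\infty$, the matrix $j(x)$ is within $C_\nu q^{-1/2}$ of its conditional expectation given the edges in $B_{2q}(x)$. These conditional expectations are i.i.d.\ along each coset of $(4q+1)\Z^d$. By the Marcinkiewicz--Zygmund inequality, their average over $B_n$ is within $C_\nu(q/n)^{d/2}$ of $\sigma\,\mathrm{Id}$ in $L^\nu(\Pr)$. So, up to superpolynomially small probability,
\begin{equation}\label{javg}
\Big|\frac1{|B_n|}\sum_{x\in B_n}j(x)-\sigma\,\mathrm{Id}\Big|\le n^{-1/5}=k^{-d}.
\end{equation}

Discarding further events of superpolynomially small probability, we may assume that (R1) holds, that $\D\cap B_{2m}=\Ci\cap B_{2m}$, that $\mathcal X\le k$, and that $|h(x)-x|\le k$ on $\Ci\cap B_m$ for a suitable additive constant in $h$.

To check (R2), it suffices to prove its two bounds with $1$ in place of $M(0)$ when $|f|\le m$ on $\Ci\cap B_m$. Let $\varphi=a+\xi\cdot h$ be given by (H2) with $i=1$ and $L=m$. Taking $r=m/C$ shows $\|\varphi\|_r\le Cm$. On some subcube of $B_r$ of side $cm$ we have $|a+\xi\cdot x|\ge cm|\xi|$, and this subcube contains $c(m/k)^d$ sites of $\Ci$. Therefore $|\xi|\le Ck^{d/2}$. Taking $r=3n$ shows
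\[
|f-\varphi|\le Cn^{d/2+2}/m\le1/n\qquad\text{on }\Ci\cap B_{3n}.
\]
It follows that $|\bar f(y)-a-\xi\cdot y|\le Ck^{d/2+1}$ on $B_{n+1}$, so
\[
|\bar f(0)-U(0)|\le Ck^{d/2+1},\qquad|\nabla U(0)-\xi|\le Ck^{d/2+1}/n.
\]
The function $f$ is constant on each finite cluster meeting $B_n$. Thus \eqref{javg} gives $|Q(0)-\sigma\xi|\le Ck^{-d/2}$. As $d\ge3$, these estimates imply (R2).
\end{proof}

We also need a crude isoperimetric inequality. Let $\pi_i$ be the projection along $\be_i$. The Loomis--Whitney inequality \cite{LW} states that $|A|^{d-1}\le\prod_i|\pi_iA|$ for finite $A\subset\Z^d$.

\begin{lemma}\label{l:iso}
Let $K$ be a lattice box, possibly empty, and $\Gamma$ a subgraph of $\Z^d$ with vertex set $V\subset\Z^d\setminus K$. Suppose that
\begin{itemize}
\item[(a)] every site of $B_{3R}\setminus K$ is within distance $k$ of $V$;
\item[(b)] any $x,x'\in V\cap B_{3R}$ with $|x-x'|\le3k$ are joined in $\Gamma$ inside $B_{3m}(x)$.
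\end{itemize}
Then every $A\subset V\cap B_{2R}$ has at least $\kappa|A|^{1-1/d}$ boundary edges in $\Gamma$.
\end{lemma}

\begin{proof}
Let $x\in A$ and $i\le d$. One of the two rays from $x$ parallel to $\be_i$ avoids $K$. By (a) and (b), some path in $\Gamma$ starts at $x$, stays within distance $4m$ of this ray, and leaves $B_{2R}$. It contains a boundary edge of $A$. Each edge serves at most $(9m)^{d-1}\le1/\kappa$ lines parallel to $\be_i$. So $A$ has at least $\kappa\max_i|\pi_iA|\ge\kappa|A|^{1-1/d}$ boundary edges.
\end{proof}

\begin{prop}\label{p:comp}
Suppose that $\om$ and $\om'$ differ on at most $\la^{\gamma+1/50}$ edges and that all sites of $B_{3R}$ are regular for $\om'$. Let $u$ be $\om$-harmonic in $B_{2R}$, with $|u(x)-x_1|\le H$ on $B_{3R}$. Then there is $a\in\R$ such that the set
\[
\big\{x\in\D(\om)\cap B_{3R}\colon|u(x)-x_1-a|>(\la+|x|)/100\big\}
\]
lies in $B_{R/2}$ and has at most $\la^{\gamma+9/10}$ elements.
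\end{prop}

\begin{proof}
As $H\ge\la^3$, we can choose an integer $R'\in[R,2R]$ such that no edge on which $\om$ and $\om'$ differ comes within distance $H^4$ of $\{|x|=R'\}$. Put $\Lambda=B_{R'}$ and $\D'=\D(\om')$. Let $S$ be the set of edges touching $\Lambda$ on which $\om$ and $\om'$ differ. By (R1), Lemma~\ref{l:iso} applies with $K=\emptyset$ to the $\om'$-open graph on $\D'$. In particular, each site of $\D'\cap\Lambda$ is connected to $\Lambda^{\rm c}$. Let $w$ be the function on $\D'$ that is $\om'$-harmonic in $\Lambda$ and equals $u$ outside.

\smallskip
{\it Step 1: a rough bound.} Take $v=\pm(u-w)$ on the $\om'$-open graph on $\D'$. In $\Lambda$ we have $\Delta^{\om'}v=\pm(\Delta^{\om'}-\Delta^\om)u$, so \eqref{flux} gives $F\le\sum_{e\in S}|\nabla u(e)|\le3H|S|$. Lemma~\ref{l:level}(i) with $N=1$ yields $|u-w|\le CH|S|\kappa^{-2}\le H^2$. Hence $|w(x)-x_1|\le2H^2$ on $\D'\cap\Lambda$.

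\smallskip
{\it Step 2: $w$ is almost affine.} We use the idea, familiar from large-scale regularity theory \cite{AL,AKM}, of borrowing estimates from the homogenised equation. Define $U,Q,M$ from $\om'$ and $f=w$, extended by zero off $\D'$. Put $\rho=H^3$, $\Lambda_i=B_{R'-4i\rho}$ and $M_i=\max_{\Lambda_i}M$. Step~1 gives $M_1\le5H^2$, and $W(x):=U(x)-x_1$ satisfies $|W|\le3H^2$ on $\Lambda_1$.

The divergence $\dv Q(x)=\sum_l(Q_l(x)-Q_l(x-\be_l))$ is an average of $\Delta^{\om'}w$ and vanishes on $\Lambda_1$. So, with $\Delta$ the lattice Laplacian, (R2) gives
\[
\Delta W=\dv\Theta,\qquad\Theta:=\nabla U-Q/\sigma,\qquad|\Theta|\le M/(\sigma k)\qquad\text{on }\Lambda_1.
\]
Any solution of this equation in $B_\rho(y)$ obeys
\[
|\nabla W(y)|\le C\rho^{-1}\max_{B_{\rho+1}(y)}|W|+C\log\rho\max_{B_{\rho+1}(y)}|\Theta|.
\]
Indeed, the first and second differences of the lattice Green function are $O(|x|^{1-d})$ and $O(|x|^{-d})$. The potential of $\dv(\Theta\mathbf 1_{B_{\rho+1}(y)})$ is therefore at most $C\rho\max|\Theta|$, and its gradient is at most $C\log\rho\max|\Theta|$. The rest of $W$ is harmonic, and the usual gradient estimate applies; see \cite[Sections 4.3 and 6.3]{LL}. Consequently,
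\[
|\nabla U(y)-\be_1|\le C/H+CM_i(\log\rho)/k\qquad\text{for $y$ within distance $m$ of }\Lambda_{i+1}.
\]
By the first bound in (R2), $M(x)\le2M_i/k+2d\max_{B_m(x)}|\nabla U|$ for $x\in\Lambda_{i+1}$. Together these give $M_{i+1}\le3d+k^{-1/2}M_i$. Since $H$ is at most a fixed power of $k$, a bounded number of iterations shows
\begin{equation}\label{lip}
M\le C,\qquad|\nabla U-\be_1|\le k^{-1/2},\qquad|\bar w-U|\le m\qquad\text{on }B_{R'-H^4/2}.
\end{equation}
Put $a=U(0)$. Then $|w(x)-x_1-a|\le(\la+|x|)/200$ on $\D'\cap B_{R/2}$. Moreover $|a|\le3H^2$, so the set in the proposition lies in $B_{R/2}$.

\smallskip
{\it Step 3: $u$ is close to $w$ at most sites.} We now extend $w$ to $\Z^d$ differently. On an $\om'$-cluster outside $\D'$ that contains an end of an edge of $S$, let $w$ be the constant $\bar w(y)$, for some site $y$ of the cluster. On the other clusters outside $\D'$ put $w=u$. Then $w$ is $\om'$-harmonic in $\Lambda$ and equals $u$ outside. By \eqref{lip}, $|\nabla w|\le Cm$ on $S$.

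Take $v=\pm(u-w)$, and let $\Gamma$ be the graph on $\D'$ of the edges open in both configurations. In $\Lambda$ we have $\Delta^\om v=\pm(\Delta^{\om'}-\Delta^\om)w$. Thus \eqref{flux}, applied to $\om$ and the whole set $\{v>t\}$, and Lemma~\ref{l:iso} give
\[
F\le Cm|S|\le\la^{\gamma+3/100},\qquad b\ge\kappa\mu^{1-1/d}-|S|.
\]
Let $N=\frac13\la^{\gamma+9/10}$. For $d\ge3$ one has
\[
(\gamma+\tfrac9{10})\tfrac{d-1}d>\gamma+\tfrac3{100},\qquad\gamma+\tfrac5{100}-(\gamma+\tfrac9{10})\tfrac{d-2}d\le\tfrac34.
\]
The first inequality shows that $b\ge\frac\kappa2\mu^{1-1/d}$ when $\mu\ge N$. The second and Lemma~\ref{l:level}(i) then show that $|u-w|\le\la/200$ at all but $2N$ sites of $\D'$. Finally, a site of $(\D(\om)\setminus\D')\cap B_{R/2}$ is within distance $k$ of $S$, so there are at most $Ck^d|S|\le N$ such sites.
\end{proof}

To apply this to $h_1$, let $\mathcal A$ be the event that $\chi$ oscillates by at most $H/2$ on $\Ci\cap B_{3R}$ and that all finite clusters meeting $B_{3R}$ have diameter at most $H/2$. By (H1) and (P1),
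\begin{equation}\label{apriori}
\Pr(\mathcal A^{\rm c})\le\e^{-\la^2}.
\end{equation}
On $\mathcal A$, let $u$ equal $h_1$ minus a suitable constant on $\Ci$. On each finite cluster let $u$ equal the first coordinate of one of its sites. Then
\begin{equation}\label{u}
u\text{ is $\om$-harmonic in }\Z^d\qquad\text{and}\qquad|u(x)-x_1|\le H/2\text{ on }B_{3R}.
\end{equation}

\subsection{Proof of the lower bound}\label{s:lb}

Let $\la=r^{d-1}$ for a large integer $r$. We construct an event $E$, depending on the edges in $B_{4R}$, such that $\Pr(E)\ge\e^{-C\la^\gamma}$ and $I(0)\ge c\la$ on $E\cap\mathcal A$. By \eqref{apriori}, this gives \eqref{local} after changing $\la$ by a bounded factor. The lower bound in Theorem~\ref{thm} follows since $\gamma<2$.

The cable $K$ is the union of the two halves
\[
K_+=[1,\la]\times[-r,r]^{d-1},\qquad K_-=[1-\la,0]\times[-r,r]^{d-1}.
\]
Its sheath $\Sigma$ is the set of sites at $|\cdot|$-distance one from $K$. The sheath contains the mouths $\Sigma_+=\{\la+1\}\times[-r,r]^{d-1}$ and $\Sigma_-=\{-\la\}\times[-r,r]^{d-1}$. Given $\om$, define $\om^0$ as follows.
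\begin{itemize}
\item Open all edges with both ends in $\Sigma$.
\item Open the edges from $K$ to $\Sigma_\pm$, and close all other edges from $K$ to $\Sigma$.
\item Open all edges within the four cubes of side $2r$ at the ends of $K_+$ and $K_-$.
\item Close all edges between $K_+$ and $K_-$.
\end{itemize}
Let $\om^1$ be $\om^0$ with the edge $\{0,\be_1\}$ opened. We have prescribed the states of a fixed set of at most $C(\la r^{d-2}+r^d)\le C\la^\gamma$ edges; here we use $d\ge3$.

Call $\om$ {\it typical} if all sites of $B_{3R}$ are regular and each of $K_\pm$ contains $c\la$ edge-disjoint open paths joining its ends. By Lemma~\ref{l:reg} and (P2), this has probability at least $1/2$. Therefore $E=\{\om^1\colon\om\text{ typical}\}$ has probability at least $\frac12\min\{p,1-p\}^{C\la^\gamma}$.

Fix a typical $\om$. Let $\Gamma$ be the $\om^0$-open graph on $V=\D(\om^0)\setminus K$.

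\begin{lemma}\label{l:ext}
The graph $\Gamma$ satisfies the assumptions of Lemma~\ref{l:iso}.
\end{lemma}

\begin{proof}
A path from outside $K$ can enter $K$ only through $\Sigma$, and edges with an end outside $K\cup\Sigma$ are unchanged. Hence $V$ contains $\Sigma$ and $\D(\om)\setminus K$. Together with (R1) this gives (a), because a site outside $K$ is at least as close to $\Sigma$ as to $K$.

For (b), note that $\Sigma$ is the surface of a box whose sides are much longer than $m$. Two sites of $\Sigma$ at distance at most $3m$ are therefore joined in $\Sigma$ inside the smallest box containing both. If $x,x'\in\D(\om)$, take the path given by (R1), and replace the part between its first and last visits to $\Sigma$, if there are any, by such a path.

Otherwise one of $x,x'$ lies in an $\om$-cluster of diameter less than $k$, and this cluster must meet $\Sigma$. Then both sites are within distance $4k$ of $\Sigma$. It suffices to show that any such site $y\in V$ is joined to $\Sigma$ in $\Gamma$ inside $B_m(y)$. This is clear if $y\notin\D(\om)$. If $y\in\D(\om)$, then (R1) provides a site of $\D(\om)\cap K\cap B_{10k}(y)$ and an $\om$-open path from $y$ to it in $B_m(y)$. Stop this path when it reaches $\Sigma$.
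\end{proof}

In $\om^0$, the sites $\be_1$ and $0$ are thus connected to $\Sigma$, and from there to $B_{2R}^{\rm c}$. Let $G_+$ and $G_-$ be the Green functions of $-\Delta^{\om^0}$ in $B_{2R}$ with poles $\be_1$ and $0$. They vanish outside $B_{2R}$ and off the cluster of $\Sigma$.

\begin{lemma}\label{l:green}
We have $0\le G_\pm\le C$.
\end{lemma}

\begin{proof}
We treat $G_+$; the other case is the same. Put $\mathcal G=\max G_+=G_+(\be_1)=\Ecal^{\om^0}(G_+)$. For $v=G_+$ on $\Gamma$, \eqref{flux} gives $F\le1$. Lemmas~\ref{l:ext}, \ref{l:iso} and \ref{l:level}(i), with $N=\la$, show that fewer than $\la$ sites of $V$ have $G_+>1$. So $G_+(y)\le1$ for some $y\in\Sigma_+$.

The $c\la$ disjoint paths in $K_+$ have at most $C\la^2$ edges in total. By Cauchy--Schwarz, $G_+$ varies by at most $C\sqrt{\mathcal G}$ along one of them. It also varies by at most $C\sqrt{\mathcal G}$ on each of the two open cubes, since effective resistances within a lattice cube are bounded for $d\ge3$. An open edge joins $y$ to one of these cubes, and $\be_1$ lies in the other. Hence $\mathcal G\le1+C\sqrt{\mathcal G}$.
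\end{proof}

Now suppose that $\om^1\in\mathcal A$. Let $u$ be the function from \eqref{u} for $\om^1$, and put $J=u(\be_1)-u(0)$. It suffices to show $|J|\ge c\la$, since $J\ne0$ forces $0\in\Ci$. We may assume $|J|\le\la$. The function
\[
u^0=u+J(G_+-G_-)
\]
is $\om^0$-harmonic in $B_{2R}$. By Lemma~\ref{l:green}, $|u^0(x)-x_1|\le H$ on $B_{3R}$. Apply Proposition~\ref{p:comp} to $u^0$, with $\om$ as the regular environment, and let $a$ be the resulting constant. Define
\[
\psi(x)=a+x_1-(\la+|x|)/100,\qquad x\notin K.
\]
This function is constant on each mouth $\Sigma_\pm$, and we extend it to $K_\pm$ by the respective constant. Then $\nabla\psi$ vanishes on the $\om^0$-open edges touching $K$, and $|\nabla\psi|\le2$ on all other $\om^0$-open edges.

Take $v=\psi-u^0$ on $\D(\om^0)\cap B_{3R}$ and $v=0$ elsewhere. Then $\{v>0\}\subset B_{R/2}$, and on $\Gamma$ we have $\mu(0)\le\la^{\gamma+9/10}$. For $A=\{v>t\}$, the right side of \eqref{flux} is $-\sum_A\Delta^{\om^0}\psi\le\sum_{e\in\partial A}\om^0_e|\nabla\psi(e)|$. Only edges of $\Gamma$ contribute, so $F\le2b$. Lemmas~\ref{l:ext}, \ref{l:iso} and \ref{l:level}(ii) give
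\[
v\le C\kappa^{-1}\la^{(\gamma+9/10)/d}\le\la/100\qquad\text{on }V.
\]
In particular, $u^0\ge a+\la/2$ on $\Sigma_+$. All $\om^0$-open edges out of $K_+$ lead to $\Sigma_+$, so the maximum principle yields $u^0(\be_1)\ge a+\la/2$. The same argument with $\psi(x)=a+x_1+(\la+|x|)/100$ and $v=u^0-\psi$ yields $u^0(0)\le a-\la/2$. By Lemma~\ref{l:green},
\[
\la\le u^0(\be_1)-u^0(0)\le C|J|.
\]
This proves the lower bound.

\subsection{Proof of the upper bound}\label{s:ub}

We first show that, outside an event of probability $\e^{-\la^\gamma}$, the environment is close enough to a regular one for Proposition~\ref{p:comp} to apply.

\begin{lemma}\label{l:repair}
With probability at least $1-\e^{-\la^\gamma}$ there is a configuration that differs from $\om$ on at most $\la^{\gamma+1/50}$ edges and makes all sites of $B_{3R}$ regular.
\end{lemma}

\begin{proof}
Partition the edges into blocks according to a grid of side $m$, and let $\tilde\om$ be an independent copy of $\om$. For a set $Z$ of blocks let $\om^Z$ equal $\tilde\om$ on $Z$ and $\om$ elsewhere. For fixed $Z$ it has the law of $\om$. Regularity of $x$ for $\om^Z$ depends on $Z$ only through the at most $6^d$ blocks containing edges of $B_{2m}(x)$.

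Call $x\in B_{3R}$ {\it bad} if
\[
\Pr\big(x\text{ is not regular for some }\om^Z\,\big|\,\om\big)>R^{-2d}.
\]
This depends only on $\om$ in $B_{2m}(x)$. By Lemma~\ref{l:reg} and Markov's inequality, it has probability at most $R^{-2d}$. Let $N=\lceil\la^\gamma\rceil$. The probability of finding $N$ bad sites at mutual distances larger than $4m$ is at most $(|B_{3R}|R^{-2d})^N\le\e^{-N}$. If there are no such sites, the bad sites are covered by $N$ balls of radius $4m$.

In that case let $Z$ consist of the blocks containing an edge of $B_{2m}(x)$ for some bad $x$. They have at most $Cm^dN\le\la^{\gamma+1/50}$ edges. Given $\om$, each $x\in B_{3R}$ fails to be regular for $\om^Z$ with probability at most $R^{-2d}$. For bad $x$ this holds because $\om^Z=\tilde\om$ in $B_{2m}(x)$, and for the other sites it holds by definition. By a union bound, some $\tilde\om$ makes all sites regular.
\end{proof}

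Next we bound the price of an indicator profile in terms of its {\it shadow} $\operatorname{sh}(A)=\sum_i|\pi_iA|$. The renormalisation and the closing of boundary edges are as in \cite{KZ,P}.

\begin{lemma}\label{l:price}
Let $o\in B_1$ and $q,N\ge1$. The probability that there is a set $A\subset B_R$ which contains $o$, is connected by open edges, and satisfies $\Ecal^\om(\mathbf 1_A)\le q$ and $\operatorname{sh}(A)\ge N$, is at most $(CR^d)^q\,\e^{-cN}$.
\end{lemma}

\begin{proof}
Closing at most $q$ edges turns $A$ into the cluster of $o$. There are at most $(CR^d)^q$ choices for these edges, and closing a fixed choice costs a factor at most $(1-p)^{-q}$. So it suffices to show that the cluster $\mathcal C$ of the origin satisfies
\[
\Pr\big(|\mathcal C|<\infty,\ \operatorname{sh}(\mathcal C)\ge N\big)\le C\e^{-cN}.
\]

Fix a large integer $l$. Call $z\in\Z^d$ {\it good} if the first event in (P1) holds for the cube $B_{10l}(lz)$, with $l$ in place of $k$. We may take $N$ so large that $\mathcal C$ has diameter at least $l$. The set $\hat{\mathcal C}=\{z\colon\mathcal C\cap B_l(lz)\ne\emptyset\}$ is finite and connected. Let $T$ be the set of sites outside $\hat{\mathcal C}$ that are adjacent to it and can be reached from infinity without meeting it.

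No $z\in T$ is good. Otherwise $\mathcal C$, which meets $B_{2l}(lz)$, would contain the large component of $B_{10l}(lz)$ and would hence meet $B_l(lz)$. The set $T$ is connected if diagonal steps are allowed \cite{Ti}. It meets each axis-parallel line that meets $\hat{\mathcal C}$, so $|T|\ge N/(d(2l+1)^{d-1})$. It also meets both halves of the first axis, so $T\subset B_{|T|}$. There are therefore at most $C^t$ candidates for $T$ of size $t$, with $C$ depending only on $d$.

Each candidate contains $t/41^d$ sites at mutual distances larger than $20$. These are good independently, each with probability tending to one as $l\to\infty$. Choose $l$ large and sum over the candidates.
\end{proof}

The last lemma is deterministic, and it is the source of the exponent $\gamma$. It shows that the current must be supplied through a set whose shadow is at least that of the cable, up to a constant.

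\begin{lemma}\label{l:cable}
Let $f$ be $\om$-harmonic, and let $\{o,o'\}$ be an open edge with $|o|\le1$, $f(o)>\la/2$ and $f(o)-f(o')>\la$. Let $A_0$ be the set of sites joined to $o$ by open paths in $\{x\colon f(x)-2|x|>\la/4\}$. If $A_0$ is finite, then $\operatorname{sh}(A_0)\ge c\la^\gamma$.
\end{lemma}

\begin{proof}
We follow the current upstream, using the standard decomposition of an acyclic flow into random paths. By harmonicity,
\[
q(x):=\sum_{y\sim x}\om_{xy}(f(y)-f(x))_+=\sum_{y\sim x}\om_{xy}(f(x)-f(y))_+,
\]
and $q(o)\ge\la$. Start a path at $o$, and let it step from $x$ to $y$ with probability $\om_{xy}(f(y)-f(x))_+/q(x)$. Every site it reaches has $q>0$, and $f$ increases strictly along it. So it leaves $A_0$; stop it at the first site $Y\notin A_0$. By induction in the order of increasing $f$, it visits a site $x\in A_0$ with probability at most $q(x)/\la$. Hence
\begin{equation}\label{use}
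\text{it uses an edge $e$ with probability at most }|\nabla f(e)|/\la.
\end{equation}

At the final site,
\[
2|Y|\ge f(Y)-\la/4\ge\big(f(Y)-f(o)\big)+\la/4.
\]
Thus $|Y|\ge\la/8$, and the total rise of $f$ along the path is at most $2|Y|$. There are $\nu\ge0$, $i\le d$ and a sign, say $+$, such that with $L=2^\nu\la/8$ the event $\{L\le Y_i=|Y|<2L\}$ has probability $\theta\ge2^{-\nu}/(4d)$. On this event the path steps from $\{x_i=z\}$ to $\{x_i=z+1\}$ for each integer $z\in[1,L-1]$. At most $L/4$ of its steps have a rise larger than $16$. So for at least $L/2$ values of $z$ it makes such a step with rise at most $16$.

Let $\theta_z$ be the probability that the event occurs and $z$ is one of these values. Then $\theta_z\le\theta$ and $\sum_z\theta_z\ge\theta L/2$. Therefore $\theta_z\ge\theta/4$ for at least $L/4$ values of $z$. For each of them, \eqref{use} gives
\[
|A_0\cap\{x_i=z\}|\ge\la\theta_z/16\ge c\,2^{-\nu}\la.
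\]
By the Loomis--Whitney inequality in dimension $d-1$, this slice has a projection $\pi_l$, $l\ne i$, of size at least $(c\,2^{-\nu}\la)^{(d-2)/(d-1)}$. For $l\neq i$, different slices have disjoint projections. Hence
\[
\operatorname{sh}(A_0)\ge c\,2^\nu\la\,(2^{-\nu}\la)^{\frac{d-2}{d-1}}\ge c\la^\gamma.\qedhere
\]
\end{proof}

We can now finish the proof. Assume that $I(0)>\la$, and that $\mathcal A$ and the event of Lemma~\ref{l:repair} occur. Let $u$ be as in \eqref{u}, and let $a$ be given by Proposition~\ref{p:comp}. Across some edge of $\Ci$ at the origin, $u$ changes by more than $\la$. Either its larger value on this edge exceeds $a+\la/2$, or its smaller value is below $a-\la/2$. So one of the functions $f=\pm(u-a)$ satisfies $f(o)>\la/2$ and $f(o)-f(o')>\la$, where $o,o'$ are the ends of the edge in a suitable order.

Let $\Gamma$ be the open graph on $\Ci\cap B_{3R}$, and put $v(x)=f(x)-2|x|-\la/8$. By Proposition~\ref{p:comp}, $\{v>0\}\subset B_{R/2}$ and $\mu(0)\le\la^{\gamma+9/10}$. Since $f$ is harmonic, \eqref{flux} gives $F\le2b$. By Lemma~\ref{l:level}(ii) there is $t\in(0,\la/8)$ with $b(t)\le C\la^{\gamma-1/10}$. Let $A$ be the open component of $o$ in $\{v>t\}$. It contains the set $A_0$ of Lemma~\ref{l:cable}, so
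\[
\Ecal^\om(\mathbf 1_A)\le C\la^{\gamma-1/10}\qquad\text{and}\qquad\operatorname{sh}(A)\ge c\la^\gamma.
\]
Combining \eqref{apriori} with Lemmas~\ref{l:repair} and~\ref{l:price}, we obtain
\[
\Pr\big(I(0)>\la\big)\le\e^{-\la^2}+\e^{-\la^\gamma}+\exp\big\{C\la^{\gamma-1/10}\log\la-c\la^\gamma\big\}.
\]
This is the upper bound in Theorem~\ref{thm}.\qed

\end{document}
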